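\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Group-Strategyproofness Forces Equal Division:\\ The Limits of Ex-ante and Ex-post Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how close to envy-freeness the outcomes of a group-strategyproof lottery can be under additive utilities. For 1-0 utilities, group-strategyproofness is known to be compatible with ex-ante envy-freeness and ex-post envy-freeness up to one item (EF1). We show that on the full additive domain it leaves almost no freedom. With $n\geq 3$ agents, every group-strategyproof rule that treats equals equally gives each item to each agent with probability $1/n$ whenever all reports lie on the same side of one fixed hyperplane. If the rule is also neutral and there are $m\geq 3$ items, it does so at every profile. No efficiency, continuity or ordinality is assumed. As a consequence, such a mechanism can be ex-post EF1 if and only if $n\leq 2$ or $m\leq n$. The best achievable guarantee is envy-freeness up to $\Theta(\sqrt n)$ items. Finally, no constant fraction of the maximin share can be guaranteed, although this is possible when only individuals may misreport.
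\end{abstract}

\maketitle

\section{Introduction}

A lottery over indivisible items can be judged before it is drawn and after. It also depends on what the agents report, and they may have reason to lie, alone or together. Can one mechanism be fair at both stages and resist such lies? In this paper, we consider this question for coalitions of agents.

Suppose three agents have additive utilities over four items. The simplest way to remove all incentives to lie is \emph{equal division}: ignore the reports and give each item to each agent with probability $1/3$. This is ex-ante envy-free. However, there are utilities for which every lottery with these probabilities sometimes leaves an agent envious by more than one item~\citep{BT}. To be fair ex post, the probabilities have to respond to the reports. The issue is how far they can respond before some agents gain by lying.

If incentives are set aside, there is no conflict between the two stages. \citet{FSV} proved that an ex-ante envy-free lottery over EF1 allocations always exists. \citet{Aziz} obtained such a lottery by implementing the probabilistic serial rule~\citep{BM}. He also showed that for 1-0 utilities, both guarantees can be combined with group-strategyproofness; see \citet{HPPS} for closely related results.

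For general additive utilities, deterministic strategyproof mechanisms cannot be EF1 even for two agents~\citep{ABCM}. Randomization helps. \citet{BT} implemented equal division by EF1 allocations for two agents, and by allocations that are envy-free up to $O(\sqrt n)$ items for $n$ agents. They also designed a rule for three agents that responds to the reports. \citet{BFM} and \citet{MTW} used responsive rules to obtain maximin share guarantees, the latter achieving the constant $1/6$. These responsive rules are designed to resist lies by a single agent. To our knowledge, it was open whether any rule that resists coalitions can guarantee more ex-post fairness than equal division does.

We show that, for envy, none can. Our main theorem concerns any group-strategyproof rule for at least three agents that gives identical probabilities to agents with identical reports. Such a rule coincides with equal division whenever all reports lie on the same side of a single hyperplane. If it is also neutral and there are at least three items, it is equal division everywhere. We prove the same conclusion for anonymous rules under a second notion of collusion, in which every member must strictly gain but the coalition may randomize its reports.

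We then draw three consequences. Firstly, ex-post EF1 is achievable exactly when $n\leq 2$ or $m\leq n$, so the theorem for 1-0 utilities does not extend to additive utilities. Secondly, the $O(\sqrt n)$ bound of \citet{BT} is optimal among group-strategyproof mechanisms that treat equals equally. Thirdly, these mechanisms cannot guarantee more than a $1/\sqrt{n-1}$ fraction of the maximin share. In view of \citet{MTW}, this separates group from individual strategyproofness. Our negative results do rely on coalitions. We do not settle whether individual strategyproofness is compatible with ex-post EF1 for three or more agents.

Well-known impossibility theorems for random assignment assume some form of efficiency~\citep{Zhou,BM,Bade,Zhang}. Ours assumes none. The closest result in spirit is that of \citet{BJ}, who showed that strategyproof exchange must, under further axioms, take place at fixed proportions. Their theorem allows agents to report all strictly quasi-concave preferences, and so does not apply to the linear preferences of expected-utility maximizers. Our first lemma is a relative of the posted-price theorem of \citet{HR} for bilateral trade.

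\section{Preliminaries}

There is a set $N=\{1,\ldots,n\}$ of agents and a set $O$ of $m$ items. Agent $i$ has a utility vector $u_i\in U=\R_{>0}^{O}$, and her utility for $S\subseteq O$ is $u_i(S)=\sum_{o\in S}u_i(o)$. A mechanism defined on a larger domain can be restricted to $U$, so assuming positive utilities only strengthens our negative results.

A \emph{deterministic allocation} is a partition $(A_1,\ldots,A_n)$ of $O$. A \emph{mechanism} maps each profile $u\in U^n$ to a lottery over deterministic allocations. Its \emph{rule} maps $u$ to the matrix $p(u)$, where $p_{i,o}(u)$ is the probability that $i$ receives $o$. The expected utility of $i$ is $u_i\cdot p_i(u)$. The \emph{net trade} of $i$ is
\[
z_i(u)=p_i(u)-(1/n,\ldots,1/n).
\]
Net trades sum to zero, and \emph{equal division} is the outcome in which they all vanish.

\paragraph{Fairness Properties}
A rule satisfies \emph{equal treatment of equals} if $u_i=u_j$ implies $p_i(u)=p_j(u)$. It is \emph{anonymous} if permuting the agents' reports permutes the rows of $p$ accordingly, and \emph{neutral} if the same holds for items and columns. Anonymity implies equal treatment of equals. A rule is \emph{ex-ante envy-free} if $u_i\cdot p_i(u)\geq u_i\cdot p_j(u)$ for all $u$, $i$ and $j$.

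A deterministic allocation is \emph{envy-free up to $k$ items (EF$k$)} if for all $i,j$ there is $X\subseteq A_j$ with $|X|\leq k$ and $u_i(A_i)\geq u_i(A_j\setminus X)$. The \emph{maximin share} of $i$ is the largest value of $\min_j u_i(B_j)$ over partitions $(B_1,\ldots,B_n)$ of $O$. An allocation is \emph{$\alpha$-MMS} if each agent gets at least $\alpha$ times her maximin share. A mechanism has a property \emph{ex post} if every allocation that it outputs with positive probability has it.

\paragraph{Incentive Properties}
A rule is \emph{strategyproof} if no agent can raise her expected utility by changing her report. It is \emph{group-strategyproof} if no coalition can change its reports so that all members are weakly better off and some member is strictly better off. This is the definition used for 1-0 utilities in~\citep{Aziz}.

\begin{example}
For three agents, the strategyproof rule of \citet{MTW} lets each agent nominate her two best items. Starting from equal division, an agent's probability for an item rises by $1/3$ if she nominates it, and falls by $1/6$ for each other agent who does. Let the first two agents have the following utilities.
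\begin{center}
\begin{tabular}{ccccc}
 & $a$ & $b$ & $c$ & $d$\\ \midrule
$1$ & $10$ & $10$ & $9$ & $1$\\
$2$ & $10$ & $10$ & $1$ & $9$
\end{tabular}
\end{center}
Their truthful nominations contribute $20/3-20/6=20/6$ to the utility of each. If they nominate $\{a,c\}$ and $\{a,d\}$ instead, the contribution is $19/3-11/6=27/6$. Hence the rule is not group-strategyproof.
\end{example}

We call a rule \emph{inert} if there is a nonzero $\delta\in\R^O$ such that the rule returns equal division whenever $u_i\cdot\delta>0$ for all $i$, and also whenever $u_i\cdot\delta<0$ for all $i$. One may think of $\delta$ as a fixed exchange of some items for others. An inert rule does nothing when the agents agree on whether this exchange is desirable, however much they disagree on everything else.

\section{The Structure of Group-Strategyproof Rules}

In this section, we show that group-strategyproof rules that treat equals equally are inert. We first analyze trade between two parties. We use this to show that all profiles with two distinct reports lead to trade in a single direction. An induction on the number of distinct reports then completes the argument.

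\paragraph{Trade Between Two Parties}
Consider a bounded function $T:U\times U\to\R^O$. We read $T(v,w)$ as the vector that a party with utility $v$ receives from a party with utility $w$. A vector $y$ is \emph{harmless} for $T$ if there is no pair $(v,w)$ with
\[
v\cdot y>v\cdot T(v,w)\quad\text{and}\quad w\cdot y<w\cdot T(v,w).
\]
In other words, the two parties never both strictly prefer $y$ to their outcome. Note that a limit of harmless vectors is harmless. We call $T$ a \emph{bilateral rule} if, for all $v,v',w,w'\in U$:
\begin{enumerate}
\item[(B1)] $T(v,v)=0$;
\item[(B2)] $v\cdot T(v,w)\geq v\cdot T(v',w)$ and $w\cdot T(v,w)\leq w\cdot T(v,w')$;
\item[(B3)] $T(v,w)$ is harmless for $T$.
\end{enumerate}
From (B1) and (B2) we get
\begin{equation}\label{eq:ir}
v\cdot T(v,w)\;\geq\; 0\;\geq\; w\cdot T(v,w).
\end{equation}

\begin{lemma}\label{lem:bilateral}
Let $y$ and $y'$ be harmless for a bilateral rule $T$. If there are $v,w\in U$ with $v\cdot y>0>w\cdot y$ and $v\cdot y'>0>w\cdot y'$, then $y'$ is a positive multiple of $y$.
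\end{lemma}
\begin{proof}
Suppose not. Then $y$ and $y'$ are linearly independent. For $s\in[0,1]$ let $\ell(s)=w+s(v-w)$. Define the \emph{volume} of a vector $x$ as $q(x)=(v-w)\cdot x$. If $q(x)>0$, define its \emph{price} as $\pi(x)=-(w\cdot x)/q(x)$, so that
\[
\ell(s)\cdot x=q(x)\,(s-\pi(x)).
\]
Both $y$ and $y'$ have positive volume and a price in $(0,1)$. Adding to both $v$ and $w$ a small vector orthogonal to $y$ but not to $y'$ changes $\pi(y')$ and leaves $\pi(y)$ unchanged. So we may assume that the two prices differ. Call them $\alpha_0<\beta_0$, and let $\kappa=\min\{q(y),q(y')\}>0$.

For $0\leq r\leq s\leq 1$ and $x=T(\ell(s),\ell(r))$, put
\[
Q(s,r)=q(x),\qquad G(s,r)=\ell(s)\cdot x,\qquad H(s,r)=-\ell(r)\cdot x .
\]
The gains $G$ and $H$ are nonnegative by \eqref{eq:ir}, and
\begin{equation}\label{eq:sum}
G(s,r)+H(s,r)=(s-r)\,Q(s,r).
\end{equation}
For $r\leq t\leq s$, applying (B2) in both directions gives
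\begin{align}
(s-t)\,Q(t,r)&\leq G(s,r)-G(t,r)\leq (s-t)\,Q(s,r),\label{eq:G}\\
(t-r)\,Q(s,t)&\leq H(s,r)-H(s,t)\leq (t-r)\,Q(s,r).\label{eq:H}
\end{align}
In particular, $Q(s,r)$ does not decrease when the interval $[r,s]$ is enlarged. We proceed by three claims.

\emph{Claim (1): if $x$ is harmless, $q(x)>0$ and $0\leq r<\pi(x)<s\leq 1$, then $Q(s,r)\geq q(x)/2$.}
Consider the pair $(\pi(x)+\varepsilon,\pi(x)-\varepsilon)$ for small $\varepsilon>0$. There, $x$ would give each party a gain of $\varepsilon q(x)$. Since $x$ is harmless, one of $G$ and $H$ is at least $\varepsilon q(x)$. By \eqref{eq:sum}, $Q$ is at least $q(x)/2$ at this pair. Enlarging the interval to $[r,s]$ proves the claim.

Let $\Pi$ be the set of $\pi\in[\alpha_0,\beta_0]$ such that $Q(s,r)\geq\kappa/2$ whenever $0\leq r<\pi<s\leq 1$. This set is closed, and it contains $\alpha_0$ and $\beta_0$ by Claim (1).

\emph{Claim (2): $\Pi=[\alpha_0,\beta_0]$.}
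Otherwise there are $\alpha<\beta$ in $\Pi$ with no point of $\Pi$ strictly between them. Take $s=\beta+\varepsilon$ and $r=\alpha-\varepsilon$. Letting $t$ decrease to $\alpha$ in \eqref{eq:G}, and increase to $\beta$ in \eqref{eq:H}, shows that $G(s,r)$ and $H(s,r)$ are both at least $(\beta-\alpha)\kappa/2$. As $T$ is bounded, the vectors $T(\ell(s),\ell(r))$ converge to some $x$ along a sequence $\varepsilon\to0$. By (B3), $x$ is harmless. Moreover,
\[
\ell(\beta)\cdot x\geq(\beta-\alpha)\kappa/2\quad\text{and}\quad -\ell(\alpha)\cdot x\geq(\beta-\alpha)\kappa/2 .
\]
Hence $q(x)\geq\kappa$ and $\alpha<\pi(x)<\beta$. By Claim (1), $\pi(x)\in\Pi$, which is a contradiction.

\emph{Claim (3): the number $c=\inf\{Q(s,r):\alpha_0\leq r<s\leq\beta_0\}$ satisfies $c\geq 2c$.}
Fix such $r$ and $s$. Letting $t$ decrease to $r$ in \eqref{eq:G} gives $G(s,r)\geq(s-r)c$. Letting $t$ increase to $s$ in \eqref{eq:H} gives $H(s,r)\geq(s-r)c$. By \eqref{eq:sum}, $Q(s,r)\geq 2c$.

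Claim (2) gives $c\geq\kappa/2>0$, and $c$ is finite. This contradicts Claim (3).
\end{proof}

\paragraph{Profiles With Two Distinct Reports}
For the rest of the section, fix a group-strategyproof rule that satisfies equal treatment of equals. For a nonempty proper subset $A$ of $N$, let $T_A(v,w)$ be the total net trade of $A$ when its members report $v$ and all others report $w$. By equal treatment, each member of $A$ has net trade $T_A(v,w)/|A|$, and each other agent has net trade $-T_A(v,w)/(n-|A|)$.

The function $T_A$ is a bilateral rule. Indeed, (B1) follows from equal treatment, (B2) from the incentives of the coalitions $A$ and $N\setminus A$, and (B3) from those of $N$.

We call the nonzero values of $T_A$ the \emph{trades of $A$}. By \eqref{eq:ir}, each trade has a positive and a negative coordinate. Suppose two trades of $A$ are both positive at item $a$ and both negative at item $b$. Take $v$ and $w$ close to the unit vectors of $a$ and $b$. By Lemma~\ref{lem:bilateral}, the two trades are positive multiples of each other. Therefore $A$ has only finitely many trades up to positive scaling. Also note that if $y$ is a trade of $A$, then $-y$ is a trade of $N\setminus A$.

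\begin{lemma}\label{lem:line}
If $n\geq 3$, then the trades of all sets $A$ lie on one line through the origin.
\end{lemma}
\begin{proof}
Let $D_i$ be the set of positive multiples of trades of $\{i\}$. We first show that
\begin{equation}\label{eq:single}
\text{if $y$ is a trade of $A$ and $i\in A$, then $y\in D_i$.}
\end{equation}
Since $y$ has coordinates of both signs, $U\cap y^{\perp}$ is a nonempty open subset of the hyperplane $y^{\perp}$. As $D_i$ has finitely many directions, we can pick $t\in U\cap y^{\perp}$ with $t\cdot x\neq0$ for every $x\in D_i$ not parallel to $y$. Let $v=t+\varepsilon y$, where $\varepsilon>0$ is so small that $v\in U$ and $v\cdot x$ has the sign of $t\cdot x$ for all those $x$.

Consider the profile in which $i$ has utility $v$ and everybody else has utility $t$. If the outcome were equal division, the agents could jointly report the profile that produces $y$. Every net trade would then be a multiple of $y$, so agent $i$ would strictly gain and the others would be indifferent. Hence $x=T_{\{i\}}(v,t)$ is nonzero. By \eqref{eq:ir}, $v\cdot x\geq0\geq t\cdot x$. By the choice of $t$ and $v$, this forces $x$ to be a positive multiple of $y$, which proves \eqref{eq:single}.

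Applying \eqref{eq:single} to $N\setminus\{i\}$ shows that $-D_i\subseteq D_j$ for all $j\neq i$. For three distinct agents $i,j,k$ we obtain $D_i\subseteq -D_j\subseteq D_k\subseteq -D_i$. So all $D_i$ equal a common set $D$ with $D=-D$, and $D$ contains every trade by \eqref{eq:single}.

Suppose that $y,y'\in D$ are linearly independent. Pick $t,t'\in U$ with $t\cdot y=0\neq t\cdot y'$ and $t'\cdot y'=0\neq t'\cdot y$. Since $D=-D$, we may assume that $t\cdot y'>0>t'\cdot y$. After positive scaling, we may also assume that $y$ and $y'$ are trades of $\{1\}$. For small $\varepsilon>0$, the vectors $v=t+\varepsilon(t-t')$ and $w=t'+\varepsilon(t'-t)$ lie in $U$. They satisfy $v\cdot y>0>w\cdot y$ and $v\cdot y'>0>w\cdot y'$. This contradicts Lemma~\ref{lem:bilateral} for $T_{\{1\}}$.
\end{proof}

\paragraph{Arbitrary Profiles}
Next, we show that a rule cannot start to trade only when there are three or more distinct reports.

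\begin{lemma}\label{lem:merge}
Let $K\subseteq U$ be open and convex. If the rule returns equal division at every profile in $K^n$ with at most two distinct reports, then it does so at every profile in $K^n$.
\end{lemma}
\begin{proof}
We use induction on the number of distinct reports. Take a profile $u\in K^n$ with $h\geq3$ distinct reports $v^1,\ldots,v^h$. Let $N_a$ be the set of agents who report $v^a$, and let $z^a$ be their common net trade. Define
\[
C_a=\{w\in K: w\cdot z^a\geq0\}.
\]
Group $N_a$ could copy the report of another group and, by induction, obtain equal division. Hence $v^a\in C_a$. The sets $C_a$ are closed in $K$, and they cover $K$ because $\sum_a|N_a|z^a=0$.

Suppose that some net trade is nonzero. We claim that there are distinct $a,b,e$ with $C_a\cap C_b\neq\emptyset$ and $z^e\neq0$. If $z^a=0$ for some $a$, then $C_a=K$, so we can take any $e$ with $z^e\neq 0$ and any third index $b$. Otherwise all net trades are nonzero. Since $K$ is connected, two of the nonempty closed sets that cover it must meet, and any third index serves as $e$.

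Now form a new profile. Give groups $N_a$ and $N_b$ a common utility in $C_a\cap C_b$. Give group $N_e$ a utility $w\in K$ with $w\cdot z^e>0$, which exists because $K$ is open. Leave the other groups unchanged. The new profile has fewer than $h$ distinct reports, so its outcome is equal division. If the agents jointly report $u$ instead, nobody loses and the members of $N_e$ strictly gain. This contradicts group-strategyproofness.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
For $n\geq3$, every group-strategyproof rule that satisfies equal treatment of equals is inert. If the rule is also neutral and $m\geq3$, then it returns equal division at every profile.
\end{theorem}
\begin{proof}
Let $\delta$ span the line of Lemma~\ref{lem:line}. If there are no trades, let $\delta$ be the all-ones vector. Let $K=\{v\in U:v\cdot\delta>0\}$. For $v,w\in K$ and any $A$, the vector $T_A(v,w)$ is a multiple of $\delta$, so it is zero by \eqref{eq:ir}. By Lemma~\ref{lem:merge}, the rule returns equal division on $K^n$. The same argument applies to $-\delta$. Hence the rule is inert.

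If the rule is neutral, the line spanned by $\delta$ is invariant under permutations of the items. Suppose that $\delta_a\neq\delta_b$. Swapping $a$ and $b$ must then send $\delta$ to $-\delta$, so the support of $\delta$ is $\{a,b\}$. But swapping $a$ with a third item gives a vector with a different support, which is a contradiction. Therefore $\delta$ is constant, and all of $U$ lies on one side of its hyperplane.
\end{proof}

We placed no restriction on the number of items that an agent receives. So the theorem applies in particular to mechanisms that always return a matching.

\begin{corollary}
For assigning $n\geq3$ items to $n$ agents with cardinal utilities, the uniform random assignment is the only neutral and group-strategyproof rule that satisfies equal treatment of equals.
\end{corollary}

\section{Additionally Allowing Random Misreports}

The proofs of Lemmas~\ref{lem:line} and~\ref{lem:merge} use coalitions in which some members are merely indifferent. One may object that such agents have no reason to take part. In this section, we show that for anonymous rules they are not needed, provided that a coalition can draw its reports at random.

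We call a rule \emph{collusion-proof} if no coalition has a finite lottery over joint reports that gives every member strictly higher expected utility than the truth.

\begin{theorem}\label{th:random}
Let $n\geq2$. For every anonymous and collusion-proof rule, there is a nonzero $\delta$ such that every net trade at every profile is a multiple of $\delta$. The rule is inert. If it is also neutral and $m\geq3$, then it returns equal division at every profile.
\end{theorem}
\begin{proof}
Let $T=T_{\{1\}}$ be defined as before. It satisfies (B1) by anonymity. It satisfies (B2) because agents with identical reports receive identical net trades, so that identical agents who lie together gain or lose together.

Let $Z$ be the convex hull of all net trades $z_i(u)$. Suppose that agent $1$ reports $u_i$ and the others submit the remaining reports of $u$ in a uniformly random order. By anonymity, agent $1$ receives the net trade $z_i(u)$, and every other agent receives $-z_i(u)/(n-1)$ in expectation. By mixing such deviations, the agents can give any $y\in Z$ to agent $1$ and $-y/(n-1)$ to each of the others. It follows that $-y/(n-1)\in Z$, and that every $y\in Z$ is harmless for $T$. In particular, $T$ is a bilateral rule, and $Z$ contains a neighbourhood of the origin in its linear span.

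Suppose that this span has dimension at least two. Then it contains an arbitrarily short nonzero vector $y$ whose coordinates sum to zero. Choose $v,w\in U$ with $v\cdot y>0>w\cdot y$. Some $y'\in Z$ close to $y$ satisfies the same inequalities and is not parallel to $y$. This contradicts Lemma~\ref{lem:bilateral}. So $Z$ lies on a line. Let $\delta$ span it, taking the all-ones vector if $Z=\{0\}$.

Let $K=\{v\in U:v\cdot\delta>0\}$. Every agent with utility in $K$ wants the largest possible multiple of $\delta$. By strategyproofness, her net trade does not change as her report varies within $K$. Fix $w\in K$ and consider a profile in $K^n$. We show that all net trades vanish, by induction on the number of agents whose report differs from $w$. Each such agent has the net trade she would get by reporting $w$, which is zero by induction. The remaining agents have equal net trades that sum to zero. The same argument applies to $-\delta$, so the rule is inert. The claim for neutral rules follows as in Theorem~\ref{th:main}.
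\end{proof}

\section{Impossibility Results}

We now turn to ex-post fairness. Equal division is group-strategyproof, collusion-proof, anonymous and ex-ante envy-free. We use the following guarantees of \citet{BT} for it. For $n=2$, it can be implemented by EF1 allocations (see also~\citep{KSV}). For every $n$, it can be implemented by EF$k$ allocations with $k=O(\sqrt n)$. It can also be implemented by $1/n$-MMS allocations.

Each negative result below is proved for all inert rules. Hence it holds for the rules of Theorem~\ref{th:random} as well as for those of Theorem~\ref{th:main}. We begin with EF1. \citet{BT} showed that equal division cannot always be implemented by EF1 allocations when $n=3$. We need an instance for every $n\geq 3$, and it has to fit on one side of an arbitrary hyperplane.

\begin{theorem}\label{th:ef1}
A group-strategyproof and ex-post EF1 mechanism that satisfies equal treatment of equals exists if and only if $n\leq2$ or $m\leq n$.
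\end{theorem}
\begin{proof}
If $n\leq2$, we use equal division as above. If $m\leq n$, we give the items to distinct agents chosen uniformly at random.

Now let $n\geq3$ and $m\geq n+1$. Suppose that an ex-post EF1 mechanism has an inert rule with vector $\delta$. Choose a set $S=\{x_1,\ldots,x_{n-1},b,d\}$ of $n+1$ items on which $\delta$ is not identically zero. If $\sum_{o\in S}\delta_o\neq0$, we replace $\delta$ by $-\delta$ if necessary to make the sum positive. Otherwise we name the items so that $\delta_d>0>\delta_b$. In both cases, for small $\eta>0$, the vectors $\mathbf 1_S+\eta\mathbf 1_{\{d\}}$ and $\mathbf 1_S-\eta\mathbf 1_{\{b\}}$ have positive inner product with $\delta$.

Give the first vector to the agents $i<n$ and the second to agent $n$. Perturb them slightly on $S$ to obtain the following strict rankings, where indices of the $x$-items are taken modulo $n-1$:
\begin{align*}
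i<n:&\quad d\succ b\succ x_{i-1}\succ(\text{the other $x$-items})\succ x_i,\\
n:&\quad (\text{all $x$-items})\succ d\succ b.
\end{align*}
Give every item outside $S$ utility $\varepsilon$. We take $m\varepsilon$ smaller than each utility on $S$, and than each difference between two utilities of one agent on $S$. If the perturbations and $\varepsilon$ are small enough, then $u_i\cdot\delta>0$ for all $i$. So the lottery implements equal division.

Consider an allocation in its support, and look only at the items of $S$. Some agent holds at least two of them, so by EF1 everybody holds at least one. Thus one agent holds a \emph{pair} and each other agent holds a \emph{single}. Again by EF1,
\begin{equation}\label{eq:pair}
\text{no agent ranks her single below both items of the pair.}
\end{equation}
Each agent receives $1+1/n$ items of $S$ in expectation, so she holds the pair with probability $1/n$. She also receives her worst item of $S$ with probability $1/n$, and by \eqref{eq:pair} never as a single. Therefore the pair always contains the worst item of its holder.

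Agent $n$ receives $d$ in some allocation of the support. If she holds the pair there, it is $\{b,d\}$. Then the single of agent $1$ is an $x$-item, which violates \eqref{eq:pair}. So agent $n$ holds $d$ as a single. By \eqref{eq:pair}, the pair contains $b$. Its holder is some $i<n$, so the pair is $\{x_i,b\}$. Let $j<n$ be the agent with $j\equiv i+1\pmod{n-1}$, and note that $j\neq i$ because $n\geq3$. Her single is an $x$-item other than $x_i$, and she ranks it below both $b$ and $x_i$. This again violates \eqref{eq:pair}.
\end{proof}

For the remaining results, we use spare items to move an instance away from the hyperplane.

\begin{lemma}\label{lem:embed}
For every inert rule and every positive integer $s\leq m/2$, there is a set $S$ of $s$ items with the following property. If the agents have any positive utilities on $S$, and a sufficiently small utility $\varepsilon>0$ for each other item, then the rule returns equal division.
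\end{lemma}
\begin{proof}
After replacing $\delta$ by $-\delta$ if necessary, at least $m/2$ coordinates of $\delta$ are nonnegative and one of them is positive. Choose $S$ among these, including a positive one. Then $u_i\cdot\delta>0$ for all $i$ when $\varepsilon$ is small.
\end{proof}

The next proof uses item types with about $n/2$ copies each. This device is familiar from lower bounds on multicolor discrepancy~\citep{MM}. We also use the following theorem of \citet{Erdos}. If $t_1,\ldots,t_n$ are real numbers of absolute value at least $L>0$, then the sum of a uniformly random subset of them lies in any given open interval of length $L$ with probability at most $\binom{n}{\lfloor n/2\rfloor}2^{-n}\leq1/\sqrt n$.

\begin{theorem}\label{th:sqrt}
For $m\geq n^2$, the least $k$ for which there is a group-strategyproof and ex-post EF$k$ mechanism that satisfies equal treatment of equals is $\Theta(\sqrt n)$.
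\end{theorem}
\begin{proof}
The upper bound is that of \citet{BT}. For the lower bound, let $n$ be large, and consider an ex-post EF$k$ mechanism with an inert rule. Take $S$ from Lemma~\ref{lem:embed} with $s=n\lfloor n/2\rfloor$, and split it into $n$ types of $\lfloor n/2\rfloor$ items each. Put $\mu=\lfloor n/2\rfloor/n\in[1/3,1/2]$ and $\theta=\sqrt n/1000$.

Agent $i$ has utility $a_{i\tau}\in\{1,2\}$ for each item of type $\tau$. If a bundle contains $c_\tau$ items of each type $\tau$, then its utility for $i$ on $S$ exceeds $u_i(S)/n$ by
\[
Y_i(c)=\sum_{\tau=1}^n a_{i\tau}(c_\tau-\mu).
\]
Call a vector $c$ of nonnegative integers \emph{small} if $\sum_\tau c_\tau\leq n$. There are $\binom{2n}{n}\leq4^n$ small vectors.

We first choose the $a_{i\tau}$ independently and uniformly. Fix a small $c$. Every $|c_\tau-\mu|$ is at least $1/3$, and $(-\theta,\theta)$ is covered by at most $6\theta+1$ open intervals of length $1/3$. By the theorem of Erd\H{o}s,
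\[
\Pr\big[\,|Y_i(c)|<\theta\,\big]\leq\frac{6\theta+1}{\sqrt n}\leq\frac1{100}.
\]
The probability that this happens for at least $n/2$ agents is at most $2^n100^{-n/2}=5^{-n}$. By the union bound, we can fix the utilities so that, for every small $c$, more than $n/2$ agents have $|Y_i(c)|\geq\theta$. Give the items outside $S$ a utility $\varepsilon\leq1/m$ that is small enough for Lemma~\ref{lem:embed}.

For a deterministic allocation, write $Y_{ij}=u_i(A_j\cap S)-u_i(S)/n$. Since $|S|\leq n^2/2$, at least $n/2$ bundles contain at most $n$ items of $S$. Hence $\sum_{i,j}|Y_{ij}|\geq n^2\theta/4$. As $\sum_jY_{ij}=0$ for each $i$,
\[
\sum_i\max_jY_{ij}\;\geq\;\sum_i\frac1{2n}\sum_j|Y_{ij}|\;\geq\;\frac{n\theta}{8}.
\]
If the allocation is EF$k$, then $Y_{ii}\geq\max_jY_{ij}-2k-1$ for each $i$. So every allocation in the support satisfies $\sum_iY_{ii}\geq n(\theta/8-2k-1)$. On the other hand, the lottery implements equal division, so each $Y_{ii}$ has expectation zero. Therefore $2k+1\geq\theta/8$.
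\end{proof}

Finally, we consider the maximin share. The weakness of equal division in this respect was pointed out by \citet{BEF}. We give a short argument for the bound that we use.

\begin{theorem}\label{th:mms}
Let $n\geq3$ and $m\geq4(n-1)$. No group-strategyproof mechanism that satisfies equal treatment of equals is ex-post $\alpha$-MMS with $\alpha>1/\sqrt{n-1}$.
\end{theorem}
\begin{proof}
Take $S=X\cup Y$ from Lemma~\ref{lem:embed} with $|X|=|Y|=n-1$. Agent $n$ has utility $n$ for each item of $X$ and utility $1$ for each item of $Y$. For all other agents, the roles of $X$ and $Y$ are reversed. Items outside $S$ have utility $\varepsilon$. Every maximin share is at least $n-1$. Put $r=\alpha(n-1)-m\varepsilon$, which is positive for small $\varepsilon$.

Under equal division, agent $n$ receives fewer than one item of $X$ in expectation. So in some allocation of the support she receives none. If that allocation is $\alpha$-MMS, she holds at least $r$ items of $Y$. Then at least $r$ other agents hold no item of $Y$, and each of them must hold at least $r$ items of $X$. Hence $r^2\leq n-1$. Letting $\varepsilon$ tend to zero gives $\alpha\leq1/\sqrt{n-1}$.
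\end{proof}

\section{Conclusion}

We examined which ex-post guarantees survive when a lottery must treat equals equally and resist collusion. With three or more agents, such a lottery has to ignore the reports on each side of a single hyperplane. This allowed us to determine exactly when EF1 is achievable, and to show that equal division has the asymptotically best envy guarantee. Table~\ref{tab:summary} summarizes the results.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Ex-post guarantee & Group-strategyproof, treating equals equally & Source\\
\midrule
EF1 & possible exactly when $n\leq2$ or $m\leq n$ & Theorem~\ref{th:ef1}\\
EF$k$ & optimal $k$ is $\Theta(\sqrt n)$ & Theorem~\ref{th:sqrt}\\
$\alpha$-MMS & optimal $\alpha$ is between $1/n$ and $1/\sqrt{n-1}$ & Theorem~\ref{th:mms}\\
\bottomrule
\end{tabular}
\caption{Guarantees for additive utilities. The last two rows assume sufficiently many items. The positive parts are attained by equal division~\citep{BT}.}
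\label{tab:summary}
\end{table}

The main question left open is whether a mechanism that is only individually strategyproof can be ex-post EF1 for three or more agents. Our results show that any such mechanism that treats equals equally must be manipulable by a coalition. It would also be interesting to know whether equal treatment of equals can be replaced by ex-ante envy-freeness in Theorem~\ref{th:main}, and whether coalitions of bounded size already force the same conclusion.

\begin{thebibliography}{99}

\bibitem[Amanatidis et~al.(2017)]{ABCM}
G.~Amanatidis, G.~Birmpas, G.~Christodoulou, and E.~Markakis. Truthful allocation mechanisms without payments: Characterization and implications on fairness. In \emph{Proc.\ EC}, 2017.

\bibitem[Aziz(2020)]{Aziz}
H.~Aziz. Simultaneously achieving ex-ante and ex-post fairness. arXiv:2004.02554, 2020.

\bibitem[Babaioff et~al.(2022)]{BEF}
M.~Babaioff, T.~Ezra, and U.~Feige. On best-of-both-worlds fair-share allocations. In \emph{Proc.\ WINE}, 2022.

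\bibitem[Babaioff et~al.(2026)]{BFM}
M.~Babaioff, U.~Feige, and N.~Manaker Morag. Truthful-in-expectation mechanisms for MMS approximation. arXiv:2604.27211, 2026.

\bibitem[Bade(2016)]{Bade}
S.~Bade. Fairness and group-strategyproofness clash in assignment problems. \emph{Journal of Economic Theory}, 165, 2016.

\bibitem[Barber\`a and Jackson(1995)]{BJ}
S.~Barber\`a and M.~O. Jackson. Strategy-proof exchange. \emph{Econometrica}, 63, 1995.

\bibitem[Bogomolnaia and Moulin(2001)]{BM}
A.~Bogomolnaia and H.~Moulin. A new solution to the random assignment problem. \emph{Journal of Economic Theory}, 100, 2001.

\bibitem[Bu and Tao(2024)]{BT}
X.~Bu and B.~Tao. Truthful and almost envy-free mechanism of allocating indivisible goods: the power of randomness. arXiv:2407.13634, 2024.

\bibitem[Erd\H{o}s(1945)]{Erdos}
P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bulletin of the American Mathematical Society}, 51, 1945.

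\bibitem[Freeman et~al.(2020)]{FSV}
R.~Freeman, N.~Shah, and R.~Vaish. Best of both worlds: Ex-ante and ex-post fairness in resource allocation. In \emph{Proc.\ EC}, 2020.

\bibitem[Hagerty and Rogerson(1987)]{HR}
K.~M. Hagerty and W.~P. Rogerson. Robust trading mechanisms. \emph{Journal of Economic Theory}, 42, 1987.

\bibitem[Halpern et~al.(2020)]{HPPS}
D.~Halpern, A.~D. Procaccia, A.~Psomas, and N.~Shah. Fair division with binary valuations: One rule to rule them all. In \emph{Proc.\ WINE}, 2020.

\bibitem[Kyropoulou et~al.(2020)]{KSV}
M.~Kyropoulou, W.~Suksompong, and A.~A. Voudouris. Almost envy-freeness in group resource allocation. \emph{Theoretical Computer Science}, 841, 2020.

\bibitem[Ma et~al.(2026)]{MTW}
M.~Ma, B.~Tao, and F.~Wang. Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670, 2026.

\bibitem[Manurangsi and Meka(2025)]{MM}
P.~Manurangsi and R.~Meka. Tight lower bound for multicolor discrepancy. arXiv preprint, 2025.

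\bibitem[Zhang(2019)]{Zhang}
J.~Zhang. Efficient and fair assignment mechanisms are strongly group manipulable. \emph{Journal of Economic Theory}, 180, 2019.

\bibitem[Zhou(1990)]{Zhou}
L.~Zhou. On a conjecture by Gale about one-sided matching problems. \emph{Journal of Economic Theory}, 52, 1990.

\end{thebibliography}

\end{document}
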